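\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]{\renewcommand{\reptitle}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Cg}{\mathcal C_{\mathrm{gal}}}
\newcommand{\ZC}{\mathcal Z(\mathcal C)}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SL}{SL}
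\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\tr}{tr}

\title[Rank-finiteness and irrational dimension]{On rank-finiteness for fusion categories with irrational Frobenius-Perron dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Ostrik's question of whether there are finitely many fusion categories of each rank. The answer is known to be positive for categories whose Frobenius-Perron dimension is an integer. We prove that it is also positive when this dimension has odd prime degree over $\Q$, and when it lies in a fixed number field with no real quadratic subfield. No braiding, pivotal structure or unitarity is assumed. In degree 2 we show that only finitely many fields occur in each rank; the general question remains open. The same method shows that a modular category of rank $r$ has a weakly integral fusion subcategory of index at most $\exp(8100\,r^{10})$. In particular, the dimension of a modular category with no non-trivial weakly integral subcategory is at most exponential in a polynomial of its rank.
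\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fusion categories generalize finite groups, and they arise in the study of subfactors, Hopf algebras and topological field theories. A theorem of Landau says that only finitely many finite groups have a given number of irreducible representations. Ostrik asked in \cite{O1} whether, in the same way, there are only finitely many fusion categories of a given rank.

The answer is positive for two large classes. For \emph{weakly integral} categories, those with $\FPdim(\C)\in\Z$, Landau's argument carries over \cite[Proposition 8.38]{ENO1}. For modular tensor categories (MTCs), finiteness was proved in \cite{BNRW}, and it was extended to braided and $G$-crossed braided categories in \cite{JMNR}. There are also classifications of pivotal categories, or of their Grothendieck rings, up to rank 4, see \cite{O1,O3,DPP}. The proof in \cite{BNRW} first bounds the primes dividing the dimension, using the size of the modular data. This step is not available for a general fusion category, because the rank of its Drinfeld center is not known to be bounded in terms of its own rank.

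\medbreak
In this paper we organize the question by the field $\Q(\FPdim(\C))$. This is a real abelian number field, and the weakly integral case is the case of degree 1. Our first main result settles every odd prime degree.

\begin{reptheorem}{prime}
For each $r$, there are finitely many fusion categories $\C$ of rank $r$, up to equivalence, such that $\FPdim(\C)$ has odd prime degree over $\Q$.
\end{reptheorem}

For example, the even parts of the extended Haagerup subfactor have degree 3. The theorem makes no assumption on the field or on the primes dividing the dimension. It is a combination of the following two results.

\begin{reptheorem}{fixed}
Let $\mathbb L$ be a number field with no real quadratic subfield. For each $r$, there are finitely many fusion categories $\C$ of rank $r$, up to equivalence, with $\FPdim(\C)\in\mathbb L$.
\end{reptheorem}

\begin{reptheorem}{conductor}
Let $\C$ be a spherical fusion category of rank $r$ that is not weakly integral. Then $\Q(\FPdim(\C))$ has a subfield different from $\Q$ of conductor at most $\big(8r^{2^{r-1}+1}\big)^{r+4}$.
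\end{reptheorem}

Our method also gives explicit bounds. The proof in \cite{BNRW} relies on Evertse's theorem on $S$-unit equations, which bounds the number of solutions but not their size. The lack of a size bound is felt in practice: the classification of modular data in \cite{NRW} leaves some cases in rank 12 that would need an infinite search. For weakly integral categories Landau's argument gives a doubly exponential bound, see \cite{BR}. We show that the remaining factor of the dimension of an MTC satisfies a much smaller one.

\begin{reptheorem}{modular}
Let $\C$ be an MTC of rank $r$. Then $\C$ has a weakly integral fusion subcategory $\E$ such that
\[\FPdim(\C)\le \exp(8100\,r^{10})\,\FPdim(\E).\]
\end{reptheorem}

Thus $\log\FPdim(\C)=O(r^{10})$ when $\E$ is trivial. The same holds when $\E$ is weakly group-theoretical, see Corollary \ref{wgt}. For an arbitrary spherical fusion category we bound the dimension explicitly in terms of the rank and the primes dividing the dimension, see Theorem \ref{radical}.

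We do not answer Ostrik's question in full. In particular, degree 2 remains open, and so do composite odd degrees when the field is allowed to vary, see Remark \ref{open}.

\medbreak
Our strategy has a loose parallel in the work of Chakravarthy, Czenky and Plavnik \cite{CCP}. They show that a factor 2 of multiplicity one in the dimension of an MTC is carried by a subcategory generated by an invertible object, whose centralizer then belongs to a better understood class. To isolate the irrational part of the dimension, we use objects that are invertible in the Grothendieck ring. They generate a subcategory $\Cg$ with $\FPdim(\C)/\FPdim(\Cg)\in\Q$, and the multiplicity of each prime in $\FPdim(\Cg)$ is controlled by congruences between algebraic units.

Several ingredients come from earlier work. The units are those of Ostrik's $d$-number theorem \cite{O2}. For MTCs, the relation between Galois conjugation and integral centralizers is due to Plavnik, Schopieray, Yu and Zhang \cite{PSYZ}. Deducing divisibility from a product that is proportional to a regular element is an idea used by Burciu and Palcoux \cite{BP}. Lemma \ref{gauss} is a version, for all formal codegrees and with a weaker constant, of an estimate of Schopieray for the global dimension \cite{S}; arguments of this type go back to \cite{O1}. Finally, Theorem \ref{fixed} depends on a theorem of Corvaja and Zannier \cite{CZ} and is not effective. The explicit bounds do not use that theorem.

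The sections are arranged as follows. Section \ref{prelim} collects the results that we quote. In Section \ref{galois} we construct $\Cg$, and in Section \ref{finiteness} we prove the finiteness theorems. Section \ref{bounds} contains the explicit bounds.

\section{Preliminaries}\label{prelim}

All categories are over $\mathbb C$, and our general reference is \cite{EGNO}. We write $\mathcal O(\C)$ for the set of isomorphism classes of simple objects of $\C$, and $K(\C)$ for its Grothendieck ring.

\subsection{Fusion categories}\label{fusion}

A bound on $\FPdim(\C)$ bounds the rank and the fusion coefficients. By Ocneanu rigidity \cite[Theorem 2.28]{ENO1}, it therefore leaves finitely many categories. Every fusion category of rank $r$ has a \emph{sphericalization}, which is a spherical fusion category of rank $2r$ and twice the Frobenius-Perron dimension \cite[Remark 3.1, Proposition 5.14]{ENO1}. So in Theorems \ref{fixed} and \ref{prime} it is enough to bound $\FPdim(\C)$ for spherical $\C$.

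Let $\tau(x)$ be the coefficient of $\one$ in $x\in K(\C)\otimes\mathbb C$. Duality and $\tau$ make $K(\C)\otimes \mathbb C$ a finite dimensional $C^*$-algebra, in which an object $X$ has norm $\FPdim(X)$. Let $\Irr(K(\C))$ be the set of its irreducible representations. The \emph{formal codegrees} $f_E$ are determined by
\begin{equation}\label{trace}
\tau=\sum_{E\in\Irr(K(\C))}\frac{\tr_E}{f_E},\qquad\text{so that}\qquad \sum_E\frac{\dim E}{f_E}=1.
\end{equation}
They are positive algebraic integers, they are permuted by Galois conjugation, and the codegree of the character $\FPdim$ is $\FPdim(\C)$, see \cite{O2} and \cite[Section 2]{O3}. By Schur orthogonality, $f_E=\sum_{X\in\mathcal O(\C)}|\langle Xv,v\rangle|^2$ for a unit vector $v\in E$. Together with \eqref{trace}, this gives
\begin{equation}\label{range}
1\le\sigma(f_E)\le\FPdim(\C)\qquad\text{for all }\sigma\in\Gal(\overline\Q/\Q).
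\end{equation}
Notice also that $\sum_E\dim E$ is at most the rank of $\C$.

We will use Landau's argument in the following form.

\begin{lemma}\label{landau}
Let $b$ be a positive integer and let $n_1\le\dots\le n_k$ be positive real numbers with $k\le r$ and $\sum_i 1/n_i=1/b$. If $0\le j<k$ and $n_1,\dots,n_j$ are integers, then $n_{j+1}\le (rb)^{2^j}$.
\end{lemma}
\begin{proof}
For $i\le j$, put $q_i=rb\,n_1\cdots n_i$. The number $1/b-\sum_{l\le i}1/n_l$ is a positive multiple of $1/(bn_1\cdots n_i)$, and it is at most $r/n_{i+1}$. Hence $n_{i+1}\le q_i$. It follows that $q_{i+1}\le q_i^2$ for $i<j$, and so $n_{j+1}\le q_j\le(rb)^{2^j}$.
\end{proof}

\subsection{Modular tensor categories}\label{mtc}

The $S$- and $T$-matrices of an MTC can be rescaled to matrices $s$ and $t=\operatorname{diag}(t_X)$ that define a unitary representation $\rho$ of $\SL_2(\Z)$. In particular, $sts=t^{-1}st^{-1}$. Let $n$ be the order of $t$, and let $\sigma_a$ be the automorphism $\zeta_n\mapsto\zeta_n^a$ of $\Q(\zeta_n)$. The following facts are in \cite{NS} and \cite[Theorem II]{DLN}.
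\begin{itemize}
\item The order of $T$ divides $n$, the entries of $s$ lie in $\Q(\zeta_n)$, and $\rho$ factors through $\SL_2(\Z/n)$.
\item For $\sigma\in\Gal(\Q(\zeta_n)/\Q)$ there are a permutation $\hat\sigma$ of the simple objects and signs $\epsilon_\sigma(X)$ such that
\begin{equation}\label{symmetry}
\sigma(s_{X,Y})=\epsilon_\sigma(X)s_{\hat\sigma X,Y}=\epsilon_\sigma(Y)s_{X,\hat\sigma Y},\qquad t_{\hat\sigma X}=\sigma^2(t_X).
\end{equation}
\item The signed permutation matrix $\sigma_a(s)s^{-1}$ is equal to $\rho(\operatorname{diag}(a,a^{-1}))$.
\end{itemize}

For a fusion subcategory $\mathcal D$ of a braided fusion category $\C$, the M\"uger centralizer $\mathcal D'$ satisfies $\FPdim(\mathcal D)\FPdim(\mathcal D')\ge\FPdim(\C)$, with equality if $\C$ is modular \cite[Theorem 3.14]{DGNO}.

\subsubsection{The Drinfeld center}
Let $\C$ be spherical, and let $F\colon\ZC\to\C$ be the forgetful functor. Then $\ZC$ is an MTC for which we can, and will, take $s=S/\dim(\C)$ and $t=T$, see \cite{M,NS}. By \cite[Theorems 2.5 and 2.13]{O3}, for each $E\in\Irr(K(\C))$ there is a simple object $A_E$ of $\ZC$ such that
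\begin{equation}\label{ostrik}
t_{A_E}=1,\qquad s_{\one,A_E}=\frac1{f_E},\qquad F(Y)\text{ acts on $E$ by the scalar }\frac{s_{Y,A_E}}{s_{\one,A_E}}
\end{equation}
for all simple $Y$. In particular, $f_E$ divides $\dim(\C)$.

The Cauchy theorem \cite[Theorem 3.9]{BNRW} says that the primes dividing the norm of $\dim(\C)$ are the primes dividing the order of the $T$-matrix of $\ZC$. If $\C$ is modular, this order equals the order of the $T$-matrix of $\C$.

\subsection{Units}\label{units}

Let $\K$ be a real abelian number field. We write $O_\K$ for its ring of integers and $\Nm$ for the norm of an element or an ideal. We identify the characters of $\Gal(\K/\Q)$ with primitive Dirichlet characters. The discriminant of $\K$ is the product of their conductors \cite[Theorem 3.11]{W}. For $u\in\K^\times$, put
\[\|u\|=\max_\sigma\big|\log|\sigma(u)|\big|.\]
The logarithmic height of a unit $u$ is at most $\|u\|$. We need the following special case of a theorem of Corvaja and Zannier, which extends \cite{BCZ}.

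\begin{theorem}[{\cite[Corollary 1 and Proposition 2]{CZ}}]\label{gcd}
For every $\varepsilon>0$ there is a constant $c=c(\K,\varepsilon)>0$ with the following property. If $u,v\in O_\K^\times$ are multiplicatively independent, then the ideal $(u-1,v-1)$ satisfies
\[\log\Nm(u-1,v-1)\le\varepsilon\max(\|u\|,\|v\|)+c.\]
\end{theorem}

\section{The Galois subcategory}\label{galois}

In this section, we isolate a subcategory that carries the irrational part of the dimension. Throughout, $\C$ is a spherical fusion category of rank $r$, and
\[\Phi=\FPdim(\C),\qquad \K=\Q(\Phi),\qquad\Gamma=\Gal(\K/\Q).\]
The field $\K$ is abelian by \eqref{ostrik}. It is real and of degree at most $r$, since the conjugates of $\Phi$ are formal codegrees.

The next lemma is essentially known, compare \cite{O2,GS,S}.

\begin{lemma}\label{objects}
All formal codegrees of $\C$ lie in $\K$. For each $\sigma\in\Gamma$ there is an object $W_\sigma$ of $\C$ that acts on every $E\in\Irr(K(\C))$ by the scalar $f_E/\sigma(f_E)$. These scalars are units, and $W_\sigma$ is invertible in the subring $\Z[W_\sigma]$ of $K(\C)$.
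\end{lemma}
\begin{proof}
For $\sigma\in\Gal(\Q(\zeta_n)/\Q)$, put $W_\sigma=F(\hat\sigma\one)$. By \eqref{symmetry} and \eqref{ostrik}, it acts on $E$ by $\epsilon_\sigma(\one)f_E/\sigma(f_E)$. Taking $E=\FPdim$ shows that $\epsilon_\sigma(\one)=1$. Then \eqref{trace} gives $\tau(W_\sigma)=\sum_E\dim E/\sigma(f_E)=1$, so $W_\sigma$ contains $\one$.

If $\sigma$ fixes $\Phi$, then $\FPdim(W_\sigma)=1$. Hence $W_\sigma=\one$, and $\sigma$ fixes every $f_E$. So $f_E\in\K$, and $W_\sigma$ depends only on the restriction of $\sigma$ to $\K$.

The eigenvalues $f_E/\sigma(f_E)$ of $W_\sigma$ are algebraic integers of norm 1, and so they are units. Thus multiplication by $W_\sigma$ on $K(\C)$ has determinant $\pm1$. The last claim follows from the Cayley-Hamilton theorem.
\end{proof}

We define the \emph{Galois subcategory} $\Cg$ to be the fusion subcategory generated by the objects $W_\sigma$, and we put
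\[M=\FPdim(\Cg).\]

\begin{lemma}\label{restriction}
Let $E\in\Irr(K(\C))$, and let $E'\in\Irr(K(\Cg))$ occur in the restriction of $E$. Then $f_E/f_{E'}\in\Q$. In particular, $\Phi/M\in\Q$ and $\|f_E/\sigma(f_E)\|\le\log M$ for all $\sigma\in\Gamma$.
\end{lemma}
\begin{proof}
Restricting \eqref{trace} to $K(\Cg)$, we get
\begin{equation}\label{branching}
\frac1{f_{E'}}=\sum_{V\in\Irr(K(\C))}\frac{[V:E']}{f_V}.
\end{equation}
The object $W_\sigma$ lies in $\Cg$ and acts on $E'$ by $c=f_E/\sigma(f_E)$. Hence $\sigma(1/f_V)=c/f_V$ for every $V$ that contains $E'$. Applying $\sigma$ to \eqref{branching} gives $\sigma(1/f_{E'})=c/f_{E'}$. So $f_E/f_{E'}$ is fixed by $\Gamma$, and $c=f_{E'}/\sigma(f_{E'})$. The estimate now follows from \eqref{range} applied to $\Cg$.
\end{proof}

As a consequence, it is enough to bound $M$.

\begin{proposition}\label{index}
We have $\Phi\le (rM)^{2^r}$.
\end{proposition}
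\begin{proof}
Let $b$ be the largest positive integer with $M/b\in O_\K$. Every positive integer with this property divides $b$. The conjugates of $M$ lie in $[1,M]$, so $b\le M$.

Take $E'=\FPdim$ in \eqref{branching}. If $V$ contains $E'$, then $f_V/M$ is rational by Lemma \ref{restriction}, say $p/q$ in lowest terms. Since $M$ and $pM/q$ are algebraic integers, so is $M/q$, and thus $q$ divides $b$. Therefore the numbers $n_V=bf_V/M$ are positive integers, and $\sum_V[V:E']/n_V=1/b$. This sum has at most $r$ terms, counted with multiplicity. Lemma \ref{landau} gives $n_V\le(rb)^{2^{r-1}}$. For $V=\FPdim$ we obtain $\Phi\le M(rM)^{2^{r-1}}\le(rM)^{2^r}$.
\end{proof}

We now turn to the prime factors of $M$. Let $I$ be the augmentation ideal of $\Z[\Gamma]$, acting on $\K^\times$ in exponential notation. For $E\in\Irr(K(\C))$, put
\[U_E=\{(f_E/\Phi)^x: x\in I\},\qquad \mathfrak a_E=(u-1:u\in U_E)\subseteq O_\K.\]
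By Lemma \ref{objects}, $U_E$ is a group of totally positive units, and it is stable under $\Gamma$.

Let $\mathcal R$ be the set of those $E$ for which $f_E/\Phi$ is irrational, so that $|\mathcal R|\le r$. If $E\in\mathcal R$, then $(f_E/\Phi)^{1-\sigma}\neq1$ for some $\sigma$. By Lemma \ref{restriction},
\begin{equation}\label{small}
U_E\text{ contains an element }u\ne1\text{ with }\|u\|\le2\log M,\quad\text{for each }E\in\mathcal R.
\end{equation}

\begin{proposition}\label{divides}
The ideal $(M)$ divides $\prod_{E\in\mathcal R}\mathfrak a_E$.
\end{proposition}
\begin{proof}
Consider the element
\[e=\frac1M\sum_{X\in\mathcal O(\Cg)}\FPdim(X)\,X.\]
In any representation, it is the projection onto the subspace where $K(\Cg)$ acts by $\FPdim$. We claim that $e$ acts on $E$ by 0 if $E\in\mathcal R$, and by 1 otherwise.

If $E\in\mathcal R$, then some $W_\sigma$ acts on $E$ by a scalar different from $\Phi/\sigma(\Phi)=\FPdim(W_\sigma)$. So $e$ acts by 0. If $E\notin\mathcal R$, then any tensor product $Y$ of the objects $W_\sigma$ acts on $E$ by $\FPdim(Y)$. Write $Y=\sum_Xm_XX$ and take a unit vector $v\in E$. We have
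\[\sum_Xm_X\langle Xv,v\rangle=\sum_Xm_X\FPdim(X),\]
and $Xv$ has length at most $\FPdim(X)$. Hence $Xv=\FPdim(X)v$ whenever $m_X>0$. Every simple object of $\Cg$ occurs in some such $Y$, and the claim follows.

The elements $1-\sigma$ span $I$ over $\Z$. So, by Lemma \ref{objects}, for each $x\in I$ there is $w(x)\in K(\Cg)$ that acts on every $E$ by $f_E^x$. Choose any $x_E\in I$ for each $E\in\mathcal R$, and put
\[z=\prod_{E\in\mathcal R}\big(w(x_E)-f_E^{x_E}\big)\in K(\Cg)\otimes O_\K .\]
Then $z$ acts by 0 on the members of $\mathcal R$. On every other irreducible representation $w(x)$ acts by $\Phi^x$, and so $z$ acts by
\[c=\prod_{E\in\mathcal R}\Phi^{x_E}\big(1-(f_E/\Phi)^{x_E}\big).\]
Thus $z=ce$, and $c/M=\tau(z)\in O_\K$. The numbers $\Phi^{x_E}$ are units. Hence, as the $x_E$ vary, the numbers $c$ generate $\prod_{E\in\mathcal R}\mathfrak a_E$, and the statement follows.
\end{proof}

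\section{Rank-finiteness}\label{finiteness}

In this section, we first fix the field $\K$ and then let it vary. We keep the notation of Section \ref{galois}.

\subsection{A fixed field of odd degree}

\begin{theorem}\label{fixed}
Let $\mathbb L$ be a number field with no real quadratic subfield. For each $r$, there are finitely many fusion categories $\C$ of rank $r$, up to equivalence, with $\FPdim(\C)\in\mathbb L$.
\end{theorem}
\begin{proof}
By Section \ref{fusion}, we may assume that $\C$ is spherical. Since $\mathbb L$ has finitely many subfields, we may also fix $\K$. This field is real, abelian, and has no quadratic subfield, so $|\Gamma|$ is odd.

Let $E\in\mathcal R$ and let $u\in U_E$ be as in \eqref{small}. We claim that some conjugate $v$ of $u$ is multiplicatively independent of $u$. Otherwise, $u$ spans a $\Gamma$-stable line in $O_\K^\times\otimes\Q$. A group of odd order acts trivially on a rational line, so $\sigma(u)/u$ is a root of unity for all $\sigma$. As $u$ is totally positive, it follows that $u$ is a positive rational unit. Hence $u=1$, a contradiction.

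The group $U_E$ is $\Gamma$-stable, so $\mathfrak a_E$ contains $(u-1,v-1)$. Also, $\|v\|=\|u\|\le2\log M$. Theorem \ref{gcd} with $\varepsilon=1/(4r)$ gives
\[\log\Nm(\mathfrak a_E)\le\frac{\log M}{2r}+c,\]
where $c$ depends only on $\K$ and $r$. The conjugates of $M$ are at least 1, so $M\le\Nm(M)$. By Proposition \ref{divides},
\[\log M\le\sum_{E\in\mathcal R}\log\Nm(\mathfrak a_E)\le\frac{\log M}2+rc.\]
Therefore $\log M\le2rc$, and Proposition \ref{index} bounds $\FPdim(\C)$.
\end{proof}

\subsection{Varying the field}

We show that characters of large conductor contribute little to the numbers $1/f_E$. Compare the main theorem of \cite{S}.

\begin{lemma}\label{gauss}
Let $\C$ be spherical, let $E\in\Irr(K(\C))$, and let $\psi$ be a character of $\Gamma$ of conductor $m$. Then
\[\Big|\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\frac{\psi(\sigma)}{\sigma(f_E)}\Big|\le\frac{\sqrt m}{\varphi(m)}\le2m^{-1/4}.\]
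\end{lemma}
\begin{proof}
We work in $\ZC$ and put $c_X=s_{\one,X}s_{X,A_E}$. Since $s$ is unitary, $\sum_X|c_X|\le1$. By \eqref{ostrik}, the $(\one,A_E)$ entry of $sts=t^{-1}st^{-1}$ reads $1/f_E=\sum_Xc_Xt_X$.

Let $a\in(\Z/n)^\times$ have inverse $\bar a$. By \eqref{symmetry}, we have $\sigma_a(c_X)=c_{\hat\sigma_aX}$ and $\sigma_a(t_X)=t_{\hat\sigma_aX}^{\bar a}$. Hence
\[\frac1{\sigma_a(f_E)}=\sum_Xc_X\,t_X^{\bar a}.\]
So it is enough to bound the average over $a$ of $\psi(a)\zeta^{\bar a}$, where $\zeta$ is a root of unity of order $l$ dividing $n$. This average is zero unless $m$ divides $l$. If $m$ divides $l$, it equals $1/\varphi(l)$ times a Gauss sum modulo $l$, whose absolute value is $0$ or $\sqrt m$ by \cite[Theorems 9.7 and 9.10]{MV}. As $\varphi(l)\ge\varphi(m)$, the first inequality follows.

For the second, notice that $m^{3/4}/\varphi(m)$ is multiplicative. It is at most $2^{3/4}$ on powers of 2, at most $3^{3/4}/2$ on powers of 3, and at most 1 on all other prime powers. Hence it is less than 2.
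\end{proof}

\begin{theorem}\label{conductor}
Let $\C$ be a spherical fusion category of rank $r$ that is not weakly integral. Then $\Q(\FPdim(\C))$ has a subfield different from $\Q$ of conductor at most $\big(8r^{2^{r-1}+1}\big)^{r+4}$.
\end{theorem}
\begin{proof}
Put $B=r^{2^{r-1}}$ and $Q=(8rB)^{r+4}$. Suppose that every non-trivial character of $\Gamma$ has conductor greater than $Q$.

We first show that any formal codegree $f\le B$ is an integer. By Lemma \ref{gauss} and Fourier inversion on $\Gamma$, each conjugate of $1/f$ differs from the mean of these conjugates by at most $2rQ^{-1/4}\le1/(4B)$. Hence $1/\sigma(f)\ge1/f-1/(2B)\ge1/(2B)$, and all conjugates of $f$ lie in $[1,2B]$.

Suppose that $f$ has degree $d>1$. The discriminant of its minimal polynomial is at most $(2B)^{d(d-1)}$. It is also at least the discriminant of $\Q(f)$, which exceeds $Q^{d-1}$ by Section \ref{units}. So $Q<(2B)^d\le(2B)^r$, which is false. Thus $f\in\Z$.

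Now list the formal codegrees as $n_1\le\dots\le n_k$, repeating $f_E$ exactly $\dim E$ times. Then $k\le r$ and $\sum_i1/n_i=1$. If $0\le j<k$ and $n_1,\dots,n_j$ are integers, then $n_{j+1}\le B$ by Lemma \ref{landau}, and so $n_{j+1}$ is an integer too. By induction $\Phi=n_k$ is an integer, contrary to our assumption.
\end{proof}

\begin{corollary}\label{fields}
For each $r$, only finitely many fields of prime degree have the form $\Q(\FPdim(\C))$ for a fusion category $\C$ of rank $r$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{conductor} to the sphericalization of $\C$, which has rank $2r$ and gives the same field. The only subfield different from $\Q$ is the field itself, so its conductor is bounded.
\end{proof}

\begin{theorem}\label{prime}
For each $r$, there are finitely many fusion categories $\C$ of rank $r$, up to equivalence, such that $\FPdim(\C)$ has odd prime degree over $\Q$.
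\end{theorem}
\begin{proof}
By Corollary \ref{fields} there are finitely many fields to consider, and Theorem \ref{fixed} applies to each of them.
\end{proof}

\begin{remark}\label{open}
In degree 2, Corollary \ref{fields} leaves finitely many fields, but the groups $U_E$ have rank one and Theorem \ref{gcd} does not apply. The fusion rings $X^2=1+mX$ with $(m^2+4)/5$ a square illustrate the difficulty. They form an infinite family with $\K=\Q(\sqrt5)$, and they satisfy the conclusions of Lemmas \ref{objects} and \ref{gauss}, with $W_\sigma=X^2$ for $\sigma\ne1$. Yet they are not categorifiable for $m>1$ \cite{O1}. In composite odd degree, Theorem \ref{conductor} controls one subfield of $\K$, while Theorem \ref{fixed} needs control of all of $\K$.
\end{remark}

\section{Explicit bounds}\label{bounds}

In this section, we replace Theorem \ref{gcd} by an elementary bound on the multiplicity of a single prime in $\mathfrak a_E$. It holds in every degree, and it again uses that $U_E$ is stable under $\Gamma$.

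\subsection{The multiplicity of a prime}

\begin{lemma}\label{valuation}
Let $\K$ be a real abelian field of degree $d$, with Galois group $\Gamma$, whose characters have conductor at most $q$. Let $U\subseteq O_\K^\times$ be a $\Gamma$-stable subgroup containing an element $u_0\ne\pm1$ with $\|u_0\|\le H$. Then there is a positive integer $k\le2(1+3dH)^d$ with the following property. For each prime $p$ and each valuation $v$ of $\overline\Q$ with $v(p)=1$, there is $u\in U\setminus\{1\}$ such that
\[v(u-1)\log p\le v(k)\log p+2pd^2q.\]
\end{lemma}
\begin{proof}
Write $\lambda(x)=(\log|\sigma(x)|)_{\sigma\in\Gamma}$, and let $V\subseteq\mathbb R^\Gamma$ be the span of the vectors $\lambda(\sigma(u_0))$.

We first find a unit $\eta\neq\pm1$ with $\lambda(\eta)\in V$ and $\|\eta\|\le dq\log2$. The space $V\otimes\mathbb C$ is invariant under translations, so it is spanned by characters of $\Gamma$. These are non-trivial, since $u_0$ is a unit. By Dirichlet's unit theorem, $V$ is obtained from a rational representation of $\Gamma$ by extending scalars. So the set of these characters is closed under Galois conjugation.

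Let $\psi$ be one of them, of order $h$ and conductor $m$. Let $\K_\psi$ be the corresponding cyclic subfield, and let $g$ generate its Galois group. Put
\[\alpha=\Nm_{\Q(\zeta_m)/\K_\psi}(1-\zeta_m),\qquad\beta=\prod_{\ell\mid h,\ \ell\text{ prime}}(1-g^{h/\ell}),\qquad\eta=\alpha^\beta.\]
The quotient of two conjugates of $1-\zeta_m$ is a unit, so $\eta$ is a unit. A character of $\Gal(\K_\psi/\Q)$ vanishes on $\beta$ exactly when it is not faithful. Hence $\lambda(\eta)$ is a linear combination of conjugates of $\psi$, and it lies in $V$. It is non-zero because $\sum_a\psi(a)\log|1-\zeta_m^a|$ is a non-zero multiple of $L(1,\bar\psi)\ne0$, see \cite[Corollary 4.4 and Theorem 4.9]{W}.

The numbers $|1-\zeta_m^a|$, for $0<a<m$, are at most 2 and have product $m$. So any product of distinct terms of this list lies between $2^{-m}$ and $2^m$, and $\|\alpha\|\le m\log2$. The expansion of $\beta$ has at most $h$ terms, and thus $\|\eta\|\le dq\log2$.

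Next we find $k$ with $\eta^k\in U$. If $x\in O_\K^\times$ and $x\ne\pm1$, then $x-x^{-1}$ has a conjugate of absolute value at least 1. Hence $\|x\|\ge\log\frac{1+\sqrt5}2>\frac13$. Choose a basis of $V$ among the vectors $\lambda(\sigma(u_0))$. Modulo its $\Z$-span, each $\lambda(\eta^j)$ is congruent to a vector in $[-dH/2,dH/2]^d$, which is again the image of a unit. This cube is covered by at most $(1+3dH)^d$ cubes of side $1/3$, and each of these contains at most one point of $\lambda(O_\K^\times)$. By the pigeonhole principle, $\eta^j\in\pm U$ for some $1\le j\le(1+3dH)^d$. Take $k=2j$.

Now fix $p$ and $v$. Let $\phi\in\Gamma$ be a Frobenius element at $v$, so that $v(\phi(x)-x^p)>0$ for all $x\in O_\K$. Put $\xi=\eta^p/\phi(\eta)$ and $u=\xi^k$. Then $u\in U$, we have $v(\xi-1)>0$, and
\[0<(p-1)\|\eta\|\le\|\xi\|\le(p+1)dq\log2.\]
In particular, $u\ne1$.

Write $u-1=\prod_{\zeta^k=1}(\xi-\zeta)$, and choose $\zeta_0$ among the $\zeta$ with $v(\xi-\zeta_0)$ maximal. This maximum is positive, so $v(\zeta_0-1)>0$ and the order of $\zeta_0$ is a power of $p$. For $\zeta\ne\zeta_0$, the ultrametric inequality gives $v(\xi-\zeta)\le v(\zeta_0-\zeta)$. Since $\prod_{\zeta\ne\zeta_0}(\zeta_0-\zeta)=k\zeta_0^{-1}$, we obtain
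\[v(u-1)\le v(k)+v(\xi-\zeta_0).\]

Finally, let $l=[\Q(\zeta_0):\Q]$. The field $\K(\zeta_0)$ has degree at most $dl$. Its local degree at $v$ is at least $l$, because $p$ is totally ramified in $\Q(\zeta_0)$. Taking the norm of the non-zero algebraic integer $\xi-\zeta_0$ gives
\[l\,v(\xi-\zeta_0)\log p\le dl\,(\log2+\|\xi\|)\le2lpd^2q,\]
and the lemma follows.
\end{proof}

\begin{proposition}\label{explicit}
Let $\C$ be a spherical fusion category of rank $r$. Suppose that the characters of $\Gamma$ have conductor at most $q$, and let $P$ be the sum of the primes dividing the norm of $\dim(\C)$. Then
\[\log\FPdim(\Cg)\le3r^4qP.\]
\end{proposition}
\begin{proof}
If $\K=\Q$, then $\Cg$ is trivial. So we may assume that $2\le d=[\K:\Q]\le r$, and then $q\ge5$ and $P\ge2$. The number $M$ divides $\Phi$ by \cite[Proposition 8.15]{ENO1}, and $\Phi$ divides $\dim(\C)$. Hence every prime dividing $\Nm(M)$ is counted in $P$.

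Put $x=\log M$. By \eqref{small}, Lemma \ref{valuation} applies with $H=2x$ to each $U_E$ with $E\in\mathcal R$, and gives an integer $k_E$. By Proposition \ref{divides}, for every $p$ and $v$ we have
\[v(M)\log p\le\sum_{E\in\mathcal R}\big(v(k_E)\log p+2pd^2q\big).\]
The right side does not depend on the choice of $v$ above $p$. Summing over the $d$ conjugates of $M$ and over the primes dividing $\Nm(M)$, we get
\[x\le\log\Nm(M)\le r^2\big(\log2+r\log(1+6rx)\big)+2r^4qP.\]
Write $x=yr^4qP$ and $z=rqP\ge20$, and suppose that $y\ge1$. Then $1+6rx\le7yr^5qP\le yz^5$. Therefore
\[y\le\frac{\log2}{40}+\frac{5\log z+\log y}{z}+2\le2.77+\frac y{20},\]
and so $y<3$.
\end{proof}

\begin{theorem}\label{radical}
Let $\C$ be a spherical fusion category of rank $r$, and let $R$ be the product of the primes dividing the norm of $\dim(\C)$. Then
\[\log\FPdim(\C)\le7\cdot2^rr^5R^2.\]
\end{theorem}
\begin{proof}
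We have $\K\subseteq\Q(\zeta_n)$, where $n$ is the order of the $T$-matrix of $\ZC$. By the Cauchy theorem, every prime dividing the conductor of a character of $\Gamma$ divides $R$. The order of a primitive character modulo $p^a$ is divisible by $p^{a-1}$ if $p$ is odd, and by $2^{a-2}$ if $p=2$. So the characters of $\Gamma$ have conductor at most $2rR$. Since $P\le R$, Proposition \ref{explicit} gives $\log M\le6r^5R^2$. The result follows from Proposition \ref{index}.
\end{proof}

\subsection{Bounds for MTCs}

For an MTC, both parameters in Proposition \ref{explicit} are polynomial in the rank.

\begin{lemma}\label{parameters}
Let $\C$ be an MTC of rank $r\ge2$. Then $P\le3r^2$, and the characters of $\Gamma$ have conductor at most $900r^4$.
\end{lemma}
\begin{proof}
Here $\rho$, $t$ and $n$ refer to $\C$ itself, and not to its center. Suppose that $t_X$ has order $m$, and let $\kappa(m)$ be the number of squares in $(\Z/m)^\times$. By \eqref{symmetry}, $t$ has at least $\kappa(m)$ distinct eigenvalues, so $\kappa(m)\le r$. Hence the primes dividing $n$ are at most $2r+1$. By the Cauchy theorem, $P\le(r+1)^2+1\le3r^2$.

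The function $m/\kappa(m)^2$ is multiplicative. It is at most $8$, $3$ and $5/4$ on powers of $2$, $3$ and $5$, respectively, and at most 1 on all other prime powers. So every eigenvalue of $t$ has order at most $30r^2$.

Let $\pi$ be an irreducible constituent of $\rho$, and let $m$ be the order of $t$ on $\pi$. Since $\pi$ is a tensor product of representations of the groups $\SL_2(\Z/p^a)$, the matrix $t$ has an eigenvalue of order exactly $m$ on $\pi$. Thus $m\le30r^2$. Moreover, $\pi$ factors through $\SL_2(\Z/m)$ by Wohlfahrt's theorem, see \cite[Lemma A.1]{DLN}. Consequently, every character of $(\Z/n)^\times$ occurring in $a\mapsto\rho(\operatorname{diag}(a,a^{-1}))$ has conductor at most $30r^2$.

This representation of $(\Z/n)^\times$ is given by signed permutation matrices. Let $\Delta$ be the stabilizer of $\one$. The span of the orbit of $\one$ is induced from a character of $\Delta$, so it contains all extensions of that character to $(\Z/n)^\times$. Let $\chi$ be one of them.

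By \eqref{symmetry}, $\Delta$ fixes the dimension $s_{X,\one}/s_{\one,\one}$ of each simple object $X$. The formal codegrees of $\C$ are the numbers $\dim(\C)/\dim(X)^2$ \cite[Example 2.9]{O3}, so $\Delta$ fixes $\K$. Hence any character $\psi$ of $\Gamma$ is trivial on $\Delta$, and $\chi\psi$ is another extension. Both $\chi$ and $\chi\psi$ have conductor at most $30r^2$, and so $\psi$ has conductor at most $900r^4$.
\end{proof}

\begin{theorem}\label{modular}
Let $\C$ be an MTC of rank $r$. Then $\C$ has a weakly integral fusion subcategory $\E$ such that
\[\FPdim(\C)\le \exp(8100\,r^{10})\,\FPdim(\E).\]
\end{theorem}
\begin{proof}
We may assume that $r\ge2$. Let $\E$ be the M\"uger centralizer of $\Cg$. Then $\FPdim(\E)=\Phi/M$. This algebraic integer is rational by Lemma \ref{restriction}, so $\E$ is weakly integral. By Proposition \ref{explicit} and Lemma \ref{parameters}, $\log M\le3r^4\cdot900r^4\cdot3r^2=8100\,r^{10}$.
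\end{proof}

It is asked in \cite[Question 2]{ENO2} whether all weakly integral fusion categories are weakly group-theoretical. A positive answer would make the second bound below valid for every MTC.

\begin{corollary}\label{wgt}
Let $\C$ be an MTC of rank $r$.
\begin{enumerate}
\item We have $\FPdim(\C)\le r^{2^{r-1}}\exp(8100\,r^{10})$.
\item If the weakly integral fusion subcategories of $\C$ are weakly group-theoretical, then $\FPdim(\C)\le\exp(c\,r^{10})$ for an absolute constant $c$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\E$ be as in Theorem \ref{modular}. Its formal codegrees are integers by Lemma \ref{objects}. So (1) follows from \eqref{trace} and Lemma \ref{landau}.

For (2), let $\Rep(G)$ be a maximal Tannakian subcategory of $\E$, and let $\E_1$ be its centralizer in $\E$. By Natale's theorem on the core \cite{N}, the de-equivariantization $(\E_1)_G$ is pointed, or it is the product of a pointed category and an Ising category. Hence its Frobenius-Perron dimension is at most twice its rank. That rank is at most $r|G|$, since each $G$-orbit of simple objects gives at least one simple object of $\E_1$. Thus
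\[\FPdim(\E)\le|G|\FPdim(\E_1)=|G|^2\FPdim((\E_1)_G)\le2r|G|^3.\]
The group $G$ has at most $r$ conjugacy classes. By a theorem of Pyber \cite{P}, which uses the classification of finite simple groups, a group of order $g\ge4$ has at least $c_0\log g/(\log\log g)^8$ conjugacy classes, for an absolute constant $c_0>0$. So $\log|G|=O(r^2)$, and the claim follows from Theorem \ref{modular}.
\end{proof}

\end{document}
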